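\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Um}{U_{\min}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}
\title[Wave breaking near stratified shear flows]{Wave breaking near stably stratified shear flows in the inviscid primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study singularity formation for the inviscid primitive equations in a stably stratified channel. Consider a smooth shear flow whose Richardson number exceeds $1/4$. Unless its velocity and its buoyancy frequency are both constant, it has arbitrarily small, smooth, compactly supported perturbations that blow up in finite time. The Richardson number stays above $1/4$ up to the singular time. In a periodic channel there is no exceptional flow, and the data can be taken analytic. Blowup under stable stratification was left open by Bianchini and Duch\^ene. The number $1/4$ enters as the constant of Hardy's inequality: above it, infinitely many neutral modes accumulate at the minimum of the velocity, and each of them generates a family of simple waves. The main step is to show that infinitely many of these families steepen, for every flow but the exceptional one.
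\end{abstract}
\maketitle

\section{Introduction}

Large-scale motions of the ocean and the atmosphere take place in a thin, stably stratified layer. For planar motion without dissipation or rotation they are governed by the inviscid primitive equations
\begin{equation}\label{PE}
\begin{gathered}
u_t+uu_x+wu_z+p_x=0,\qquad p_z=b,\\
b_t+ub_x+wb_z=0,\qquad u_x+w_z=0,\qquad w|_{z=0,1}=0 .
\end{gathered}
\end{equation}
Here $(u,w)$ is the velocity, $p$ is the pressure and $b$ is the buoyancy. We take $0\le z\le1$, and $x\in\R$ or $x\in\T$. A \emph{stratified shear flow} is a steady solution $u=U(z)$, $w=0$, $b=B(z)$ with $U,B\in C^\infty([0,1])$ and
\[
g:=B'>0 .
\]
Thus $g$ is the square of the buoyancy frequency, and $g/U'^2$ is the Richardson number. By the theorem of Miles and Howard \cite{Mi,Ho}, the flow has no growing mode if
\begin{equation}\label{MH}
g>\tfrac14U'^2\quad\text{on }[0,1].
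\end{equation}

The system \eqref{PE} is locally well-posed for analytic data \cite{KTVZ}. It is ill-posed in Sobolev spaces near some homogeneous flows \cite{Re,HN}, and near some stratified flows that violate \eqref{MH} \cite{BCE}. The role of \eqref{MH} for unsteady solutions is discussed in \cite{CMMRTT,BD,Fr}.

When $b$ is constant, smooth solutions can blow up. This was proved by Cao, Ibrahim, Nakanishi and Titi \cite{CINT} and by Wong \cite{Wo}. Later work added rotation \cite{ILT}, a finer description of the singularity \cite{CIL,CIQ}, and a non-constant temperature \cite{ILQT}. The method behind these results restricts the equations to a line of symmetry. The restricted system does not close if $b_z\ne0$ on that line, since the equation for $b_{xx}$ contains $w_{xx}b_z$. Bianchini and Duch\^ene \cite[Section 1]{BD} point out that no blowup result is known in the stably stratified setting.

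A different mechanism is familiar in the physical literature: long internal waves steepen. The quadratic and cubic coefficients that measure steepening appear in weakly nonlinear theory \cite{Be,MR,GPT}. Simple waves, the classical tool of hyperbolic conservation laws \cite{La}, were studied for stratified hydrostatic flows in \cite{CT,OH}. For a given flow, however, these coefficients are integrals of sign-changing functions, and they can vanish. One case where they all vanish goes back to Long \cite{Lo}.

\begin{definition}
A stratified shear flow is \emph{uniform} if $U$ and $g$ are both constant.
\end{definition}

We prove that this is the only such case, and deduce the following theorem.

\begin{theorem}\label{main}
Let $(U,B)$ be a stratified shear flow satisfying \eqref{MH}. Let $k\ge1$ and $\varepsilon>0$.
\begin{itemize}
\item[(1)] Suppose that $(U,B)$ is not uniform. Then there are $T_*<\infty$ and a smooth solution of \eqref{PE} on $[0,T_*)\times\R\times[0,1]$ such that $(u-U,b-B)$ is compactly supported in $x$,
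\begin{equation}\label{small}
\|(u-U,b-B)(0)\|_{C^k}+\sup_{t<T_*}\sum_{l\le k}\|\partial_z^l(u-U,b-B)(t)\|_{L^\infty}\le\varepsilon ,
\end{equation}
and, for some constant $C$,
\begin{equation}\label{rate}
C^{-1}\le (T_*-t)\|F(t)\|_{L^\infty}\le C,\qquad F\in\{u_x,\,b_x,\,w\}.
\end{equation}
\item[(2)] For $x\in\T$, every such flow, uniform or not, admits a real-analytic solution satisfying \eqref{small} and \eqref{rate}. It is the only real-analytic solution with its initial data.
\end{itemize}
\end{theorem}

Some comments on the statement are in order.
\begin{itemize}
\item By \eqref{small}, for small $\varepsilon$ the quantity $b_z-u_z^2/4$ has a positive lower bound on $[0,T_*)$. The fluid does not overturn, and the Miles--Howard condition holds up to the singular time.
\item For data of size $\varepsilon$ along a fixed family of waves, $T_*$ is of order $\varepsilon^{-1}$ or $\varepsilon^{-2}$. See Theorem \ref{life}, which needs \eqref{MH} only where $U$ is minimal.
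\item The solutions also solve the three-dimensional primitive equations without rotation. We do not treat the Coriolis force or the stability of the singularity, and we assert uniqueness only in the analytic class.
\end{itemize}

Our approach comes from the work of Lin, Wei, Zhang and Zhu \cite{LWZZ} on shear flows in the $\beta$-plane. They let the wave speed tend to the minimum of the flow, where the potential of the linear problem becomes an inverse square. The optimal Hardy constant then decides whether the isolated neutral modes are finite or infinite in number, and each mode gives a family of nonlinear waves. We apply the same scheme to \eqref{PE}, with simple waves in place of traveling waves. The new ingredient is the asymptotic behavior of the \emph{nonlinear} coefficients along the accumulating modes. Nothing can be said about the sign of these coefficients for a fixed mode, but in the limit they are given by explicit expressions that cannot all vanish.

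Section 2 states the general results and explains the proof. Section 3 produces the infinite sequence of modes, and Section 4 analyzes their nonlinear coefficients. Section 5 constructs the simple waves. The main theorems are proved in Section 6. Section 7 treats Couette flow and the free-surface system of \cite{BD}.

\medskip
\noindent\textbf{Notation.} We write $\Um=\min U$ and $E=\{z\in[0,1]:U(z)=\Um\}$. For $c_0<\Um$ we put
\[
\delta=\Um-c_0,\qquad V=U-c_0\ge\delta,\qquad r_1=V'/V,\qquad r_2=V''/V .
\]
A prime is a vertical derivative, and a dot is a derivative in the wave parameter $a$. Integrals without limits are over $[0,1]$. For an interval $I$ we set
\[
\|F\|_I=\sup_I|F|+\int_I|F'| ,\qquad \|F\|=\|F\|_{[0,1]} .
\]
In Sections 3 and 4, constants depend on $(U,B)$ but not on $\delta\in(0,1]$.

\section{General shear flows and plan of the proof}

\subsection{Results under a condition at the minimum}
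From now on we only assume
\[
(\mathbf H)\qquad g>\tfrac14U'^2\quad\text{on }E .
\]
This is automatic unless $U$ attains its minimum at a wall with nonzero slope. By the symmetry $(x,u)\mapsto(-x,-u)$, the maximum of $U$ may be used instead.

We label the surfaces of constant buoyancy by $s\in[0,1]$, so that $b=B(s)$ at the height $z=\zeta(t,x,s)$. Consider the system
\begin{equation}\label{iso}
h_t+(hv)_x=0,\qquad v_t+vv_x+\Psi_x=0,\qquad \Psi_s=-g\zeta,\qquad \zeta=\int_0^sh,\qquad \zeta|_{s=1}=1 .
\end{equation}
A smooth solution with $h>0$ gives a solution of \eqref{PE} through
\begin{equation}\label{euler}
u=v,\qquad w=\zeta_t+v\zeta_x,\qquad b=B(s),\qquad p=\Psi+B\zeta\qquad\text{at }z=\zeta(t,x,s).
\end{equation}
Indeed, the material derivative becomes $\partial_t+v\partial_x$, and the chain rule gives $p_z=b$, $p_x=\Psi_x$ and $h(u_x+w_z)=h_t+(hv)_x$. The shear flow corresponds to $(h,v)=(1,U)$.

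Given functions $h(s)>0$, $v(s)$ and a number $c<\min v$, let $(\xi,P)$ solve
\begin{equation}\label{xiP}
\xi'=\frac{hP}{(v-c)^2},\qquad P'=-g\xi,\qquad \xi(0)=0,\quad P(0)=1 .
\end{equation}

\begin{definition}\label{fam}
A number $c_0<\Um$ is a \emph{mode} if $\xi(1)=0$ for $(h,v,c)=(1,U,c_0)$. A \emph{family of simple waves} issued from $c_0$ is a smooth curve $a\mapsto(h,v,c)$, defined near $a=0$ and equal to $(1,U,c_0)$ at $a=0$, along which
\begin{equation}\label{ode}
\dot h=\frac{hP}{(v-c)^2},\qquad \dot v=-\frac{P}{v-c},\qquad \xi(1)=0 .
\end{equation}
\end{definition}

With $\phi=V\xi$, a mode is a speed for which the hydrostatic Taylor--Goldstein problem
\begin{equation}\label{TG}
L\phi:=\phi''+Q_1\phi=0,\qquad \phi(0)=\phi(1)=0,\qquad Q_1=\frac g{V^2}-\frac{V''}V,
\end{equation}
has a nonzero solution.

\begin{lemma}\label{exist}
Each mode issues exactly one family of simple waves. Its speed $c(a)$ is analytic, and $h,v$ are smooth in $(a,s)$. They are analytic if $U$ and $B$ are. For every small smooth solution of
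\begin{equation}\label{burgers}
a_t+c(a)a_x=0,
\end{equation}
the pair $(h,v)(a(t,x),s)$ solves \eqref{iso}.
\end{lemma}

The wave steepens precisely when $c(a)$ is not constant. Our central result is the following dichotomy.

\begin{theorem}\label{dich}
Assume $(\mathbf H)$. Then infinitely many modes accumulate at $\Um$.
\begin{itemize}
\item[(1)] If the flow is uniform, every family of simple waves has constant speed.
\item[(2)] If the flow is not uniform, infinitely many families satisfy $(\dot c(0),\ddot c(0))\ne(0,0)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{life}
Take a family as in Theorem \ref{dich}$(2)$, and let $j\in\{1,2\}$ be the least integer with $c^{(j)}(0)\neq0$. Let $f$ be a non-constant function in $C_c^\infty(\R)$ or $C^\infty(\T)$. For small $\varepsilon>0$, the solution of \eqref{PE} given by $a(0,\cdot)=\varepsilon f$ is smooth up to the time
\[
T_*=\frac{j!\,(1+O(\varepsilon))}{\varepsilon^j\max_x\big(-c^{(j)}(0)\,\partial_x(f^j)\big)}<\infty .
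\]
It satisfies \eqref{rate}, and for each $k$ the left side of \eqref{small} is $O(\varepsilon)$.
\end{theorem}

\subsection{Plan of the proof}
We first express the vanishing of $\dot c(0)$ and $\ddot c(0)$ in terms of the linear mode. Define $Q_2=A_2/V^3$ and $Q_3=A_3/V^4$, where
\begin{align}
A_2&=g'-\tfrac32gr_1+\tfrac12(V'V''-VV'''),\label{A2}\\
A_3&=\tfrac12g''-2g'r_1+\tfrac52gr_1^2-\tfrac23gr_2+\tfrac12(V'V'''-r_1V'V'')+\tfrac16(V''^2-VV'''').\label{A3}
\end{align}
Let $\phi_1\neq0$ solve \eqref{TG}, and let $\phi_2$ solve $L\phi_2=-Q_2\phi_1^2$ with $\phi_2(0)=\phi_2'(0)=0$. Put
\begin{equation}\label{JM}
J=\int Q_2\phi_1^3,\qquad M=\int\big(2Q_2\phi_1^2\phi_2+Q_3\phi_1^4\big).
\end{equation}
The normalization of $\phi_1$ does not affect the vanishing of $J$ or $M$.

\begin{lemma}\label{obstr}
If $\dot c(0)=0$, then $J=0$. If $\dot c(0)=\ddot c(0)=0$, then $J=M=0$.
\end{lemma}

It remains to find infinitely many modes with $(J,M)\ne(0,0)$. This takes two steps.

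\smallskip
\noindent\textbf{Step 1: accumulation of modes.} Suppose for a moment that $V=\delta+z$ and that $g$ is constant. Then $L=\partial_z^2+g/(z+\delta)^2$. As $\delta\to0$, solutions oscillate infinitely often exactly when $g$ exceeds the Hardy constant $1/4$. In general we have the following.

\begin{proposition}\label{modes}
Assume $(\mathbf H)$. For every large $n$ there is a mode $c_n=\Um-\delta_n$ whose eigenfunction has $n-1$ interior zeros, and $\delta_n\to0$.
\end{proposition}

Such accumulation is classical for internal waves in shear \cite{Bell,BDZ}. What we need is a description of the eigenfunctions that is uniform in $n$ and valid for any smooth $U$. The set $E$ may be infinite or contain intervals.

\smallskip
\noindent\textbf{Step 2: the nonlinear coefficients.} Let $J_n,M_n$ be the quantities \eqref{JM} for $c_n$.

\begin{proposition}\label{coef}
Assume $(\mathbf H)$, and suppose that the flow is not uniform.
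\begin{itemize}
\item[\textbf{Case 1.}] If $U'\ne0$ at some point of $E$, then $J_n\ne0$ for all large even $n$.
\item[\textbf{Case 2.}] If $U$ is not constant and $U'=0$ on $E$, then $M_n<0$ for all large $n$.
\item[\textbf{Case 3.}] If $U$ is constant, then either $J_n\neq0$ for all large $n$ of one parity, or $M_n<0$ for all large $n$.
\end{itemize}
\end{proposition}

In Case 1, a self-similar layer at the wall dominates $J_n$. In Case 2, $M_n$ is comparable to $-\int U'^2/V^4$. In Case 3, if $g'$ vanishes at the walls, $M_n$ is comparable to $-\delta_n^{-2}\int(g'/g)^2$.

\section{The Hardy threshold and the accumulation of modes}

We conjugate $L$ by $V^{1/2}$, the function that saturates Hardy's inequality. The same power appears in \cite{Ho} and in \cite[Section 3]{LWZZ}. By $(\mathbf H)$ we may fix a smooth function $G>0$ on $[0,1]$ such that
\[
G=g-\tfrac14U'^2\quad\text{in a neighborhood of }E .
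\]
Set
\[
\omega=\sqrt G/V,\qquad m=\omega^{-1/2}=V^{1/2}\gamma,\qquad \gamma=G^{-1/4}.
\]
To a real function $\phi$ we associate
\[
W=m\phi'-m'\phi+i\phi/m .
\]
If $L\phi=-F$, differentiation gives
\begin{equation}\label{W}
W'=i\omega W-q\Imag W-mF,\qquad q=\omega^{-1}\Big(Q_1+\frac{m''}m\Big)-\omega .
\end{equation}
Since $m''/m=\frac12r_2-\frac14r_1^2+r_1\gamma'/\gamma+\gamma''/\gamma$, we find
\begin{equation}\label{q}
\sqrt G\,q=\frac{g-\frac14U'^2-G}{V}-\frac{V''}2+\frac{V'\gamma'+V\gamma''}\gamma .
\end{equation}
The first numerator vanishes near $E$. Hence $|q|\le C$, uniformly in $\delta\in(0,1]$.

\begin{proof}[Proof of Proposition \ref{modes}]
Let $\phi_1$ be the solution of $L\phi_1=0$ with $W(0)=1$. Write $W=\rho e^{i\theta}$ with $\rho(0)=1$ and $\theta(0)=0$. By \eqref{W},
\begin{equation}\label{prufer}
\phi_1=m\rho\sin\theta,\qquad \theta'=\omega+q\sin^2\theta,\qquad \rho'=-q\rho\sin\theta\cos\theta .
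\end{equation}
In particular,
\begin{equation}\label{rho}
C^{-1}\le\rho\le C,\qquad |\rho'|\le C,\qquad \theta(1)=\int\frac{\sqrt G}V+O(1).
\end{equation}
For $z_0\in E$ we have $V\le\delta+C|z-z_0|$, so $\theta(1)\to\infty$ as $\delta\to0$. Also $\theta(1)$ is continuous in $\delta$ and at most $C/\delta$. Thus for each large $n$ there is $\delta_n\in(0,1]$ with $\theta(1)=n\pi$, and $\delta_n\to0$. Since $\theta'>0$ whenever $\sin\theta=0$, the function $\phi_1$ has $n-1$ interior zeros.
\end{proof}

\section{Non-vanishing of the nonlinear coefficients}

In this section $\delta=\delta_n$, the function $\phi_1$ is given by \eqref{prufer}, and limits are taken as $n\to\infty$. Put
\[
\alpha=m^5Q_2=V^{-1/2}G^{-5/4}A_2,\qquad \beta=m^6Q_3=V^{-1}G^{-3/2}A_3 .
\]
With $y_2=\phi_2/m$, the definitions \eqref{JM} become
\begin{equation}\label{JM2}
J_n=\int\alpha\rho^3\sin^3\theta\;\omega\,dz,\qquad
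M_n=\int\big(2\alpha\rho^2y_2\sin^2\theta+\beta\rho^4\sin^4\theta\big)\,\omega\,dz .
\end{equation}
For a nonzero integer $l$ and an interval $I\subset[0,1]$,
\begin{equation}\label{osc}
\Big|\int_IFe^{il\theta}\,\omega\,dz\Big|\le C\|F\|_I .
\end{equation}
To see this, write $\omega=\theta'-q\sin^2\theta$ and integrate the first term by parts. Note also that $\|F_1F_2\|_I\le\|F_1\|_I\|F_2\|_I$, and that $\|\rho\|\le C$ by \eqref{rho}.

The next lemma is the usual formula for the frequency shift of an anharmonic oscillator, with an explicit error.

\begin{lemma}\label{avg}
We have
\[
M_n=\int\rho^4\Big(\frac38\beta-\frac5{12}\alpha^2\Big)\,\omega\,dz+O\big(\|\alpha\|^2+\|\beta\|\big).
\]
\end{lemma}

\begin{proof}
Let $W_2$ be the function associated with $\phi_2$. Then $y_2=\Imag W_2$, $W_2(0)=0$, and
\[
W_2'=i\omega W_2-q\Imag W_2-\omega\alpha\rho^2\sin^2\theta .
\]
Let $Y(\theta)=-\frac12-\frac16\cos2\theta$ and $H=Y_\theta+iY$. Then $H_\theta-iH=Y_{\theta\theta}+Y=-\sin^2\theta$. Define $X$ by
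\[
W_2=\alpha\rho^2H(\theta)+e^{i\theta}X .
\]
Because $\theta'=\omega+O(1)$, all terms containing $\omega$ cancel in the equation for $X$. What remains is
\[
|X'|\le C\big(|X|+|\alpha|+|\alpha'|\big),\qquad |X(0)|\le C|\alpha(0)| .
\]
Gronwall's inequality gives $\|X\|\le C\|\alpha\|$.

Now insert $y_2=\alpha\rho^2Y+\Imag(e^{i\theta}X)$ into \eqref{JM2}. The functions $2Y\sin^2\theta$ and $\sin^4\theta$ have means $-5/12$ and $3/8$. The function $e^{i\theta}\sin^2\theta$ has mean zero. By \eqref{osc}, the nonzero harmonics contribute $O(\|\alpha\|^2+\|\alpha\|\|X\|+\|\beta\|)$.
\end{proof}

\begin{lemma}\label{glaeser}
Let $I\subset[0,1]$ be a fixed closed interval such that $U'=0$ on $E\cap I$. Then $U''=0$ almost everywhere on $E\cap I$. Moreover, on $I$ we have $V'^2\le CV$ and
\begin{align}
|\alpha|&\le CV^{-1},& |\alpha'|&\le C\big(V^{-1}+V'^2V^{-5/2}+|V''|V^{-3/2}\big),\label{alb}\\
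|\beta|&\le CV^{-2},& |\beta'|&\le CV^{-2}(1+|r_1|).\label{beb}
\end{align}
\end{lemma}

\begin{proof}
The function $U''$ vanishes at every non-isolated point of $E\cap I$, and the isolated points are countable.

Next, $F=(U-\Um)|_I$ extends to a nonnegative function on $\R$ with Lipschitz derivative. Across an endpoint where $F=0$ we have $F'=0$, and we extend by zero. Across an endpoint where $F>0$ we use a positive extension. Then $0\le F(z)+tF'(z)+Ct^2$ for all $t$, which gives Glaeser's inequality $F'^2\le CF\le CV$.

It follows that $r_1^2+|r_2|+|r_1'|\le C/V$ and $|r_2'|\le C(1+|r_1|)/V$. The bounds \eqref{alb} and \eqref{beb} now follow from \eqref{A2}, \eqref{A3} and $r_1'=r_2-r_1^2$.
\end{proof}

\subsection{A minimum with nonzero slope}
We prove Case 1. A point of $E$ where $U'\neq0$ is a wall, and we call it a sloped wall. Around each sloped wall we remove a fixed short interval on which $|U'|$ is bounded below. Let $I$ be the closed interval that remains.

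On $I$, we use \eqref{osc}, which applies because $\sin^3\theta$ has mean zero. By Lemma \ref{glaeser},
\[
\delta^{3/2}\Big|\int_I\alpha\rho^3\sin^3\theta\;\omega\,dz\Big|\le C\delta^{3/2}\|\alpha\|_I\le C\delta^{1/2}+C\int_{I\setminus E}\Big(\frac\delta V\Big)^{3/2}dz .
\]
The right side tends to zero by dominated convergence.

Suppose that $z=0$ is a sloped wall, so that $U'(0)>0$. Let $[0,\ell]$ be the removed interval, and use the variable $\tau=\log(V/\delta)$ on it. Then
\[
\omega\,dz=\frac{\sqrt G}{U'}\,d\tau,\qquad
\delta^{3/2}\alpha=-\tfrac32gG^{-5/4}U'e^{-3\tau/2}+O(\delta e^{-\tau/2}).
\]
For fixed $\tau$ we have $z\to0$ and $\rho\to1$. By \eqref{prufer}, also $\theta\to\nu\tau$, where $\nu=\sqrt{G(0)}/U'(0)>0$. Moreover,
\begin{equation}\label{K}
K(\nu):=\int_0^\infty e^{-3\tau/2}\sin^3\nu\tau\,d\tau=\frac{6\nu^3}{(\frac94+\nu^2)(\frac94+9\nu^2)}>0 .
\end{equation}
Dominated convergence yields
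\[
\delta^{3/2}\int_0^\ell\alpha\rho^3\sin^3\theta\;\omega\,dz\longrightarrow-K_0,\qquad K_0=\tfrac32g(0)G(0)^{-3/4}K(\nu)>0 .
\]

If $z=1$ is a sloped wall, the same computation applies with two changes. The slope $U'(1)$ is negative. The angle $n\pi-\theta$ replaces $\theta$, and $\sin\theta=(-1)^{n+1}\sin(n\pi-\theta)$. The contribution to $\delta^{3/2}J_n$ is therefore $(-1)^{n+1}\rho(1)^3K_1+o(1)$ with $K_1>0$.

For even $n$, each sloped wall gives a negative contribution that is bounded away from zero, by \eqref{rho}. Hence $J_n<0$ for large even $n$. \qed

\subsection{Critical minima}
We prove Case 2. Lemma \ref{glaeser} applies with $I=[0,1]$. At each wall, either $V'=0$ or $V$ is bounded below uniformly in $\delta$. Put
\[
\Lambda=\int\frac{V'^2}{V^4},\qquad S_\eta=\{0<U-\Um<\eta\}.
\]
The measure $|S_\eta|$ tends to zero as $\eta\to0$.

\emph{The size of $\Lambda$.} Since $U$ is not constant, for small $\eta$ the set $S_\eta$ contains an interval across which $U-\Um$ goes from $0$ to $\eta$. Thus
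\[
\frac1\delta-\frac1{\delta+\eta}\le\int_{S_\eta}\frac{|V'|}{V^2}\le|S_\eta|^{1/2}\Lambda^{1/2}.
\]
Letting $\delta\to0$ and then $\eta\to0$, we get $\delta^2\Lambda\to\infty$. Consequently,
\begin{equation}\label{lower}
\delta^{-2}+\int V^{-2}(1+|r_1|)\le2\delta^{-2}+\delta^{-1}\Lambda^{1/2}=o(\Lambda).
\end{equation}

\emph{The error in Lemma \ref{avg}.} By \eqref{beb} and \eqref{lower}, $\|\beta\|=o(\Lambda)$. An integration by parts gives
\[
\int\frac{V''^2}{V^3}=\Big[\frac{V'V''}{V^3}\Big]_0^1-\int\frac{V'V'''}{V^3}+3\int\frac{V'^2V''}{V^4}\le C\Lambda
\]
for large $n$. The last two terms in the bound \eqref{alb} for $\alpha'$ vanish almost everywhere on $E$. They are bounded by a constant $C_\eta$ where $U-\Um\ge\eta$. On $S_\eta$ we use $V'^2V^{-5/2}\le C|V'|V^{-2}$ and the Cauchy--Schwarz inequality. This gives
\[
\|\alpha\|\le C\delta^{-1}+C_\eta+C|S_\eta|^{1/2}\Lambda^{1/2}.
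\]
Since $\eta$ is arbitrary, $\|\alpha\|^2=o(\Lambda)$.

\emph{The main term.} By \eqref{A2}, \eqref{A3} and $V'^2\le CV$,
\[
A_2^2=\tfrac94g^2r_1^2+O(1+|r_1|),\qquad A_3=g\big(\tfrac52r_1^2-\tfrac23r_2\big)+O(1+|r_1|),\qquad \frac gG=1+O(V).
\]
Also $V(r_1^2+|r_2|)\le C$. The terms in $r_1^2$ cancel in the combination that we need, because $\frac38\cdot\frac52=\frac5{12}\cdot\frac94$. Therefore
\[
\Big(\frac38\beta-\frac5{12}\alpha^2\Big)\omega=\frac1{V^2}\Big(\frac{3A_3}{8G}-\frac{5A_2^2}{12G^2}\Big)=-\frac{V''}{4V^3}+O\big(V^{-2}(1+|r_1|)\big).
\]
We multiply by $\rho^4$ and integrate by parts. The boundary terms are bounded, and the term containing $\rho'$ is covered by \eqref{lower}. Lemma \ref{avg} now gives
\[
M_n=-\frac34\int\rho^4\frac{V'^2}{V^4}+o(\Lambda).
\]
Since $\rho\ge C^{-1}$, this is negative for large $n$. \qed

\subsection{Constant velocity}
We prove Case 3. Here $V=\delta$, $G=g$, and $g$ is not constant. By \eqref{q}, $q=O(\delta)$. Hence $\rho=1+O(\delta)$, $\rho'=O(\delta)$ and $\theta'=\omega+O(\delta)$. Moreover,
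\[
\alpha=\delta^{-1/2}\alpha_0,\qquad \alpha_0=g'g^{-5/4},\qquad \beta=\tfrac12\delta^{-1}g''g^{-3/2}.
\]
Let $S(\theta)=\frac13\cos^3\theta-\cos\theta$, the primitive of $\sin^3\theta$ with mean zero. Integration by parts gives
\[
\delta^{1/2}J_n=\big[\alpha_0S(\theta)\big]_0^1-\int\alpha_0'S(\theta)\,dz+O(\delta).
\]
The last integral equals $\delta\int\alpha_0'g^{-1/2}S(\theta)\,\omega\,dz$, which is $O(\delta)$ by \eqref{osc}. Thus
\[
\delta^{1/2}J_n=\tfrac23\big(\alpha_0(0)-(-1)^n\alpha_0(1)\big)+O(\delta).
\]
If $g'$ is nonzero at one of the walls, the leading term is nonzero for at least one parity of $n$.

Otherwise $g'(0)=g'(1)=0$, so that $\int g''/g=\int(g'/g)^2$. We have $\|\alpha\|^2+\|\beta\|=O(\delta^{-1})$, and Lemma \ref{avg} gives
\[
\delta^2M_n=\int\Big(\frac{3g''}{16g}-\frac{5g'^2}{12g^2}\Big)+O(\delta)=-\frac{11}{48}\int\Big(\frac{g'}g\Big)^2+O(\delta).
\]
This is negative for large $n$. The proof of Proposition \ref{coef} is complete. \qed

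\section{From a mode to a family of simple waves}

\begin{proof}[Proof of Lemma \ref{exist}]
Let $\Delta(h,v,c)=\xi(1)$, with $\xi$ given by \eqref{xiP}. Near $(1,U,c_0)$, the pair $(\xi,P)$ and the number $\Delta$ depend analytically on $(h,v,c)\in C([0,1])^2\times\R$. Differentiating \eqref{xiP} in $c$ gives
\[
(P\,\partial_c\xi-\xi\,\partial_cP)'=\frac{2hP^2}{(v-c)^3}>0\quad\text{wherever }P\neq0 .
\]
At a zero of $\Delta$ it follows that $P(1)\,\partial_c\Delta>0$. By the implicit function theorem, near $(1,U,c_0)$ the equation $\Delta=0$ is equivalent to $c=\lambda(h,v)$, with $\lambda$ analytic.

Then \eqref{ode} is an analytic ordinary differential equation in $C([0,1])^2$. It has a unique local solution, which is analytic in $a$. In particular $c(a)=\lambda(h,v)$ is analytic.

Suppose that $(h,v)$ is a smooth function of $a$ with values in $C^k$. By \eqref{xiP}, $P$ is then smooth with values in $C^{k+1}$. For fixed $s$, \eqref{ode} is a system of two equations in $a$, with initial value $(1,U(s))$ and forcing $P(a,s)$. Differentiable dependence on the parameter $s$ shows that $(h,v)$ is smooth with values in $C^{k+1}$. By induction, $h$ and $v$ are smooth on a common interval of $a$. If $U$ and $B$ are analytic, we replace $C([0,1])$ by the Banach algebra of bounded holomorphic functions on a thin convex neighborhood of $[0,1]$ that are real on the real axis.

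Finally, $\dot h=\xi'$, so $\dot\zeta=\xi$ and $\zeta(a,1)=1$. Define
\[
\Psi(a,s)=-\int_0^sg(s')s'\,ds'+\int_0^aP(a',s)\,da' .
\]
Then $\Psi_s=-g\zeta$, and \eqref{ode} gives
\begin{equation}\label{rel}
(v-c)\dot h+h\dot v=0,\qquad (v-c)\dot v+\dot\Psi=0 .
\end{equation}
If $a(t,x)$ solves \eqref{burgers}, the left sides of the first two equations in \eqref{iso} are $a_x$ times the left sides of \eqref{rel}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{obstr}]
Suppose that $c(a)=c_0+O(a^j)$, with $j=2$ or $j=3$. All remainders below are meant in $C^k$ for every $k$. By \eqref{rel},
\[
\partial_a\big(h(v-c_0)\big)=(c-c_0)\dot h,\qquad \partial_a\big(\tfrac12(v-c_0)^2+\Psi\big)=(c-c_0)\dot v .
\]
We integrate both identities in $a$ and differentiate the second one in $s$:
\begin{equation}\label{bern}
h(v-c_0)=V(s)+O(a^{j+1}),\qquad (v-c_0)v_s=VV'(s)+g(s)(\zeta-s)+O(a^{j+1}).
\end{equation}
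Let $s(a,z)$ be the inverse of $s\mapsto\zeta(a,s)$, and put
\[
\phi(a,z)=\int_z^{s(a,z)}V .
\]
Then $\phi$ vanishes at both walls. Also $\phi_z+V(z)=V(s)/h=v-c_0+O(a^{j+1})$. Differentiating once more and using \eqref{bern}, we obtain Long's equation up to a remainder:
\begin{equation}\label{long}
\phi_{zz}+R(s)(s-z)-V'(s)+V'(z)=O(a^{j+1}),\qquad R=g/V .
\end{equation}

Let $d=s-z$ and $e=\phi/V(z)$. From now on all coefficients are evaluated at $z$. The terms of \eqref{long} other than $\phi_{zz}$ add up to $T_1d+T_2d^2+T_3d^3+O(d^4)$, where
\[
T_1=R-V'',\qquad T_2=R'-\tfrac12V''',\qquad T_3=\tfrac12R''-\tfrac16V'''' .
\]
Inverting $e=d+\frac12r_1d^2+\frac16r_2d^3+O(d^4)$ gives
\[
d=e-\tfrac12r_1e^2+\big(\tfrac12r_1^2-\tfrac16r_2\big)e^3+O(e^4).
\]
The coefficients of $e$, $e^2$ and $e^3$ in \eqref{long} are therefore
\[
T_1,\qquad T_2-\tfrac12r_1T_1,\qquad T_3-r_1T_2+\big(\tfrac12r_1^2-\tfrac16r_2\big)T_1 .
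\]
Since $VR'=g'-gr_1$ and $VR''=g''-2g'r_1+g(2r_1^2-r_2)$, they equal $VQ_1$, $A_2/V$ and $A_3/V$. Thus
\[
L\phi+Q_2\phi^2+Q_3\phi^3=O(a^{j+1}).
\]

Write $\phi=a\phi_1+a^2\tilde\phi_2+a^3\tilde\phi_3+O(a^4)$. Each coefficient vanishes at both walls, and $\phi_1=-V\xi\ne0$. At order $a^2$ we get $L\tilde\phi_2=-Q_2\phi_1^2$. Testing with $\phi_1$ gives $J=0$.

If $j=3$, we also get $L\tilde\phi_3=-2Q_2\phi_1\tilde\phi_2-Q_3\phi_1^3$. Testing with $\phi_1$ gives $M=0$ with $\tilde\phi_2$ in place of $\phi_2$. The difference $\tilde\phi_2-\phi_2$ is a multiple of $\phi_1$, so the replacement changes $M$ by a multiple of $J$, which is zero.
\end{proof}

\section{Blowup near a stratified shear flow}

\begin{proof}[Proof of Theorem \ref{dich}]
The modes are given by Proposition \ref{modes}. Part (2) follows from Proposition \ref{coef} and Lemma \ref{obstr}.

For (1), the modes are given by $V=\sqrt g/(n\pi)$, $n\ge1$. Following \cite{Lo}, for small $a$ let $z=\zeta(a,s)$ be the inverse of $s=z-a\sin n\pi z$. Put $h=\zeta_s$ and $v=c_0+V/h$. Then
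\[
h(v-c_0)=V,\qquad (v-c_0)v_s=V^2a(n\pi)^2\sin n\pi z=g(\zeta-s).
\]
Differentiate in $a$ and set $\xi=\dot\zeta$, $P=-(v-c_0)\dot v$. We obtain \eqref{ode} and the differential equations in \eqref{xiP}, with $c=c_0$ and $\xi(0)=0$. Since $P(0)\neq0$, a change of the parameter $a$ makes $P(0)=1$. By uniqueness this is the family issued from $c_0$, and its speed is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{life}]
Let $\kappa=\partial_x\big(c(\varepsilon f)\big)$. Then
\[
\kappa=\frac{\varepsilon^j}{j!}\,c^{(j)}(0)\,\partial_x(f^j)+O(\varepsilon^{j+1}).
\]
The function $\partial_x(f^j)$ is not identically zero and has zero integral. Hence $\min\kappa<0$ for small $\varepsilon$, and $T_*=-1/\min\kappa$ has the stated form. For $t<T_*$, the solution of \eqref{burgers} is smooth and satisfies
\[
a=\varepsilon f(x_0),\qquad a_x=\frac{\varepsilon f'(x_0)}{1+t\kappa(x_0)}\qquad\text{at }x=x_0+t\,c(\varepsilon f(x_0)).
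\]
The denominator is at least $1-t/T_*$. Equality holds at a minimum point of $\kappa$, where $f'\neq0$. So $\|a_x(t)\|_{L^\infty}$ is comparable to $(T_*-t)^{-1}$.

By Lemma \ref{exist} and \eqref{euler}, we obtain a smooth solution of \eqref{PE}. The pair $(u-U,b-B)$ is a smooth function of $(a,z)$ that vanishes at $a=0$, and $|a|\le\varepsilon\|f\|_{L^\infty}$. This proves the bound on the left side of \eqref{small}. Furthermore,
\[
w=(v-c)\,\xi\,a_x,\qquad b_x=-\frac{g\,\xi}h\,a_x,\qquad u_x=\Big(\dot v-\frac{v_s\xi}h\Big)a_x .
\]
For small $a$, the quantity $\max_s|\xi(a,s)|$ is bounded below. Also $\|u_x\|_{L^\infty}\ge\|w\|_{L^\infty}$, since $w=-\int_0^zu_x$. This proves \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{MH} implies $(\mathbf H)$. Part (1) is Theorem \ref{life} with $f\in C_c^\infty(\R)$ and a sufficiently small amplitude. Outside a bounded interval of $x$ we have $a=0$, and there the solution equals the shear flow.

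For (2), we restore non-degeneracy by changing the flow slightly, as is done for a different purpose in \cite[Section 5]{LWZZ}. Approximate $(U,B)$ in $C^k$ by polynomials that satisfy \eqref{MH} and are not uniform. Apply Theorem \ref{life} to the new flow with $f=\sin x$. By Lemma \ref{exist}, the solution is analytic for $t<T_*$.

For uniqueness, integrate the momentum equation in $z$. Since $\int u\,dz$ is independent of $x$ and $p$ is periodic, we find $\partial_x\int(u^2+p)\,dz=0$. Together with $p_z=b$, this expresses $p_x$ in terms of $(u,b)$. Hence the data determine all time derivatives of $(u,b)$ at $t=0$.
\end{proof}

\section{Application to Couette flow and to a free surface}

For Couette flow everything is explicit, and the value $1/4$ is sharp for the existence of simple waves with speed outside the range of $U$.

\begin{example}
\rm Let $U=z$, and let $g$ be constant. If $g\le1/4$, Hardy's inequality gives
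\[
g\int\frac{\phi^2}{(z+\delta)^2}<\frac14\int\frac{\phi^2}{z^2}\le\int\phi'^2\qquad\text{for }0\neq\phi\in H^1_0(0,1).
\]
So there is no mode below the range of $U$, and by symmetry none above it.

If $g=\frac14+\nu^2$ with $\nu>0$, the modes and their eigenfunctions are
\[
\delta_n=\frac1{e^{n\pi/\nu}-1},\qquad \phi_1=V^{1/2}\sin\Big(\nu\log\frac V{\delta_n}\Big),\qquad n\ge1 .
\]
Here $Q_2=-\frac32gV^{-4}$. With $K$ as in \eqref{K},
\[
J_n=-\tfrac32\,g\,\delta_n^{-3/2}\big(1-(-1)^ne^{-3n\pi/(2\nu)}\big)K(\nu)\neq0 .
\]
Every family therefore has $\dot c(0)\ne0$, and breaks at a time of order $\varepsilon^{-1}$.
\end{example}

The model in \cite{BD} has a free surface and does not use the Boussinesq approximation. Without diffusivity, and with the density $\varrho\in[\varrho_0,\varrho_1]\subset(0,\infty)$ as vertical coordinate, it reads
\begin{equation}\label{FS}
h_t+(hv)_x=0,\qquad v_t+vv_x+\varrho^{-1}\mathcal Kh_x=0,\qquad \mathcal Kh(\varrho)=\int_{\varrho_0}^{\varrho_1}\min(\varrho,\varrho')h(\varrho')\,d\varrho' .
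\end{equation}
This case is much easier, because the surface wave has a positive eigenfunction.

\begin{proposition}
Let $h_0(\varrho)>0$ and $v_0(\varrho)$ be smooth. There are compactly supported perturbations of $(h_0,v_0)$, of size $O(\varepsilon)$ in every $C^k$, for which \eqref{FS} has a smooth solution with $\|h_x\|_{L^\infty}\to\infty$ at a time of order $\varepsilon^{-1}$.
\end{proposition}

\begin{proof}
Integrals in this proof are over $[\varrho_0,\varrho_1]$. For $c<\min v$ put $\sigma=h/(\varrho(v-c)^2)$. The operator $\sigma\mathcal K$ is compact on continuous functions and has a positive kernel. By the Krein--Rutman theorem, its spectral radius $\mu$ is an algebraically simple eigenvalue with an eigenfunction $\eta>0$. We normalize $\int\eta=1$. Both $\mu$ and $\eta$ depend analytically on $(h,v,c)$.

We have $\varrho_0\int\sigma\le\mu\le\varrho_1\int\sigma$. For $(h,v)=(h_0,v_0)$, the integral $\int\sigma$ tends to $0$ as $c\to-\infty$, and to $\infty$ as $c\to\min v_0$. Hence $\mu=1$ for some $c_0$. Since $\mathcal K$ is symmetric, any variation satisfies
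\begin{equation}\label{var}
\dot\mu\int\frac{\eta^2}\sigma=\mu\int\frac{\eta^2}\sigma\,\frac{\dot\sigma}\sigma .
\end{equation}
In particular $\partial_c\mu>0$, so the equation $\mu=1$ defines $c=\lambda(h,v)$ locally.

Solve $\dot h=\eta$, $\dot v=-(v-c)\eta/h$, starting from $(h_0,v_0)$. As in Lemma \ref{exist}, the curve is smooth, because $\eta=\sigma\mathcal K\eta$ and $\mathcal K$ gains derivatives. Solutions of \eqref{burgers} then give solutions of \eqref{FS}. Along the curve,
\[
\dot\mu=0,\qquad \frac{\dot\sigma}\sigma=\frac{3\eta}h+\frac{2\dot c}{v-c}.
\]
Since $\eta>0$, \eqref{var} forces $\dot c<0$. We conclude as in Theorem \ref{life}, using $h_x=\eta a_x$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDZ} W. H. H. Banks, P. G. Drazin, M. B. Zaturska, On the normal modes of parallel flow of inviscid stratified fluid, J. Fluid Mech., 75 (1976), 149--171.
\bibitem{Bell} T. H. Bell, Effects of shear on the properties of internal gravity wave modes, Dtsch. Hydrogr. Z., 27 (1974), 57--62.
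\bibitem{Be} D. J. Benney, Long non-linear waves in fluid flows, J. Math. and Phys., 45 (1966), 52--63.
\bibitem{BCE} R. Bianchini, M. Coti Zelati, L. Ertzbischoff, Ill-posedness of the hydrostatic Euler--Boussinesq equations and failure of hydrostatic limit, arXiv:2403.17857.
\bibitem{BD} R. Bianchini, V. Duch\^ene, On the hydrostatic limit of stably stratified fluids with isopycnal diffusivity, arXiv:2206.01058.
\bibitem{CINT} C. Cao, S. Ibrahim, K. Nakanishi, E. S. Titi, Finite-time blowup for the inviscid primitive equations of oceanic and atmospheric dynamics, Comm. Math. Phys., 337 (2015), 473--482.
\bibitem{CMMRTT} L. Chumakova, F. E. Menzaque, P. A. Milewski, R. R. Rosales, E. G. Tabak, C. V. Turner, Shear instability for stratified hydrostatic flows, Comm. Pure Appl. Math., 62 (2009), 183--197.
\bibitem{CT} L. Chumakova, E. G. Tabak, Simple waves do not avoid eigenvalue crossings, Comm. Pure Appl. Math., 63 (2010), 119--132.
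\bibitem{CIL} C. Collot, S. Ibrahim, Q. Lin, Stable singularity formation for the inviscid primitive equations, Ann. Inst. H. Poincar\'e C, 41 (2024), 317--356.
\bibitem{CIQ} C. Collot, S. Ibrahim, L. Qian, Near-blowup asymptotic analysis and analytical extension for the inviscid primitive equations, arXiv:2610.28403.
\bibitem{Fr} T. Fradin, Well-posedness of the Euler equations in a stably stratified ocean in isopycnal coordinates, arXiv:2406.13263.
\bibitem{GPT} R. Grimshaw, E. Pelinovsky, T. Talipova, The modified Korteweg--de Vries equation in the theory of large-amplitude internal waves, Nonlin. Processes Geophys., 4 (1997), 237--250.
\bibitem{HN} D. Han-Kwan, T. T. Nguyen, Ill-posedness of the hydrostatic Euler and singular Vlasov equations, Arch. Ration. Mech. Anal., 221 (2016), 1317--1344.
\bibitem{Ho} L. N. Howard, Note on a paper of John W. Miles, J. Fluid Mech., 10 (1961), 509--512.
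\bibitem{ILQT} S. Ibrahim, Q. Lin, L. Qian, E. S. Titi, On the profile of singularity formation for the incompressible hydrostatic Boussinesq system, preprint.
\bibitem{ILT} S. Ibrahim, Q. Lin, E. S. Titi, Finite-time blowup and ill-posedness in Sobolev spaces of the inviscid primitive equations with rotation, J. Differential Equations, 286 (2021), 557--577.
\bibitem{KTVZ} I. Kukavica, R. Temam, V. Vicol, M. Ziane, Local existence and uniqueness for the hydrostatic Euler equations on a bounded domain, J. Differential Equations, 250 (2011), 1719--1746.
\bibitem{La} P. D. Lax, Hyperbolic systems of conservation laws II, Comm. Pure Appl. Math., 10 (1957), 537--566.
\bibitem{LWZZ} Z. Lin, D. Wei, Z. Zhang, H. Zhu, The number of traveling wave families in a running water with Coriolis force, arXiv:2009.05733.
\bibitem{Lo} R. R. Long, Some aspects of the flow of stratified fluids. I. A theoretical investigation, Tellus, 5 (1953), 42--58.
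\bibitem{MR} S. A. Maslowe, L. G. Redekopp, Long nonlinear waves in stratified shear flows, J. Fluid Mech., 101 (1980), 321--348.
\bibitem{Mi} J. W. Miles, On the stability of heterogeneous shear flows, J. Fluid Mech., 10 (1961), 496--508.
\bibitem{OH} L. A. Ostrovsky, K. R. Helfrich, Strongly nonlinear, simple internal waves in continuously-stratified, shallow fluids, Nonlin. Processes Geophys., 18 (2011), 91--102.
\bibitem{Re} M. Renardy, Ill-posedness of the hydrostatic Euler and Navier--Stokes equations, Arch. Ration. Mech. Anal., 194 (2009), 877--886.
\bibitem{Wo} T. K. Wong, Blowup of solutions of the hydrostatic Euler equations, Proc. Amer. Math. Soc., 143 (2015), 1119--1125.
\end{thebibliography}
\end{document}
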